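\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\SGR}{\textsf{SGR}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{An $O(\sqrt{\lambda\log\lambda})$-Approximation Algorithm for the\\ Multi-Vehicle Dial-a-Ride Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ride-sharing operator has to decide which passengers travel together and along which routes. In the Multi-Vehicle Dial-a-Ride Problem (Multi-Vehicle DaRP), vehicles of capacity $\lambda$ must carry $n$ riders from their origins to their destinations, without transfers, at minimum total distance. Luo, Florio, Das and Guo gave an $O(\sqrt\lambda\log n)$-approximation. We give a deterministic polynomial-time algorithm, \SGR, whose ratio is $O(\sqrt{\lambda\log\lambda})$. To our knowledge this is the first guarantee that is \emph{sublinear in the capacity and independent of the size of the instance}, even for one vehicle. The algorithm covers the requests by last-in-first-out walks. Its main ingredient is a constant-factor approximation for finding such a walk with the least cost per unit of weight served. We also show that last-in-first-out solutions can be $\Omega(\sqrt{\lambda\log\lambda})$ times longer than the optimum, so the analysis is tight, and that a simpler variant attains the ratio $O(\sqrt{\lambda\log n})$ in quadratic time.
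\end{abstract}

\section{Introduction}\label{sec:intro}

Pooling passengers saves distance when their trips overlap. The overlap can take several forms: two trips may have nearly the same ends, or a long trip may pass many short ones that have nothing in common with each other. A routing algorithm with a good worst-case guarantee has to find savings of both kinds.

The standard model for this task is the Dial-a-Ride Problem (DaRP). Its input consists of $n$ origin--destination pairs in a metric space and $m$ vehicles with $\lambda$ seats each. A rider who has boarded stays in the vehicle until the destination is reached, and the total distance driven is to be minimized. Seats beyond the $n$-th are useless, so we assume $\lambda\le n$. Logarithms inside $O(\cdot)$ are taken to be at least $1$.

\medskip\noindent\textbf{Heuristics for DaRP.}
Large instances are commonly solved by inserting requests into routes one at a time, as in \textsf{pruneGDP}~\cite{TZZ18}, or by methods designed for other objectives, such as \textsf{FESI}~\cite{ZTC19}. Neither comes with a guarantee on total distance. An experimental comparison can be found in~\cite{LFDG23}.

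\medskip\noindent\textbf{Approximation Algorithms.}
For one vehicle, carrying the riders one by one along a stacker-crane tour~\cite{FHK78} is an $O(\lambda)$-approximation. Charikar and Raghavachari~\cite{CR98}, combined with the tree embeddings of~\cite{FRT04}, achieve $O(\sqrt\lambda\log N)$, where $N$ is the number of locations. Gupta, Hajiaghayi, Nagarajan and Ravi~\cite{GHNR10} achieve $O(\min\{\sqrt\lambda,\sqrt N\}\log^2N)$. For many vehicles, Luo, Florio, Das and Guo~\cite{LFDG23} proved the ratio $O(\sqrt\lambda\log n)$ for their algorithm \textsf{HGR}, which runs in time $O(n^3\log\lambda+n^2\lambda^2\log\lambda)$. Zhao and Xiao~\cite{ZX26a} reached the same ratio in quadratic time, and also obtained the ratios $O(\sqrt{n/\lambda})$ and $O(\sqrt{N\log N})$.

The dependence on $N$ has since been reduced for one vehicle, to $N^{0.3+\varepsilon}$ by Chlamt\'a\v{c}~\cite{Chl26} and to $O(N^{1/4}\log^{12}N)$ by Zhao and Xiao~\cite{ZX26b}. The latter paper also excludes a ratio of $\lambda^{o(1)}$ under a quantitative form of Gap-ETH. These algorithms are strongest when the capacity is large. When it is small compared with the instance, as it is for cars and vans, the best ratio we are aware of is still $O(\min\{\lambda,\sqrt\lambda\log n\})$. For $\lambda\le\log^2n$, this is no better than the guarantee for never sharing a vehicle.

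This leaves a basic question: \emph{can a polynomial-time algorithm achieve a ratio close to $\sqrt\lambda$, however many requests there are?} We show that it can. Our \textbf{main results} are the following.
\begin{itemize}
\item The Multi-Vehicle DaRP has a deterministic polynomial-time $O(\sqrt{\lambda\log\lambda})$-approximation (Theorem~\ref{thm:main}). This improves the ratio of~\cite{LFDG23,ZX26a} by a factor of order $\log n/\sqrt{\log\lambda}$, which is at least $\sqrt{\log n}$ for every capacity.
\item The solutions we compute obey the last-in-first-out (LIFO) rule, a loading constraint that has been studied in its own right~\cite{CILS10}. The worst-case ratio between the best LIFO solution and the best solution is $\Theta(\sqrt{\lambda\log\lambda})$ (Theorems~\ref{thm:main} and~\ref{thm:tight}).
\item The ratio $O(\sqrt{\lambda\log n})$ can be achieved in time $O(n^2+nm)$ (Theorem~\ref{thm:fast}).
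\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
We use the model of~\cite{LFDG23}. The input lists a metric space $(V,d)$, a set $R$ of $n$ requests $r=(s_r,t_r)$, a multiset $V_K$ of $m$ depots with one vehicle at each, and a capacity $\lambda$. We call the pickup $s_r$ and the drop-off $t_r$ the \emph{terminals} of $r$, and treat the $2n$ terminals as distinct objects even when their locations coincide. We write $d_r=d(s_r,t_r)$. The \emph{cost} of a sequence of points is the sum of the distances between consecutive points. The cost of a family of sequences is the sum of their costs.

\begin{definition}[Multi-Vehicle DaRP]
A \textbf{feasible assignment} gives each vehicle a walk consisting of its depot followed by a sequence of terminals. Every terminal occurs exactly once overall, $s_r$ precedes $t_r$ on the same walk, and no vehicle ever has more than $\lambda$ requests on board. The task is to find a feasible assignment of minimum cost. This cost is denoted by $\OPT$.
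\end{definition}

Requiring the vehicles to return to their depots changes costs by a factor of at most two, so our results also hold for that version.

For a vector $x$ indexed by requests, let $x(S)=\sum_{r\in S}x_r$. Put $H=\lceil\log_2(\lambda+1)\rceil$. For the analysis, fix an optimal assignment. The \emph{position} of a terminal is the distance its vehicle has driven on reaching it. Two terminals of the same vehicle are at distance at most the difference of their positions. Let $a_r\le b_r$ be the positions of $s_r$ and $t_r$, and let $\ell_r=b_r-a_r$ be the \emph{ride length} of $r$. The triangle inequality and the capacity constraint give
\begin{equation}\label{eq:flow}
d_r\le\ell_r\quad(r\in R),\qquad \ell(R)\le\lambda\cdot\OPT .
\end{equation}

In a sequence of terminals, $r$ \emph{encloses} $r'$ if their terminals occur in the order $s_r,s_{r'},t_{r'},t_r$. The two requests \emph{cross} if the order is $s_r,s_{r'},t_r,t_{r'}$, or the same with $r$ and $r'$ exchanged.

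\begin{definition}[Stack Walk]
A \textbf{stack walk} $W$ on a nonempty set of requests $R(W)$ is an ordering of their terminals in which each pickup precedes its drop-off and no two requests cross. A stack walk has no depot and no capacity limit.
\end{definition}

Thus a stack walk is a well-formed string of parentheses, and enclosure arranges its requests in a rooted forest. We use the words \emph{child}, \emph{leaf} and \emph{depth} with respect to this forest, with roots at depth $0$. The segment of $W$ from $s_r$ to $t_r$ is again a stack walk, denoted by $W[r]$. Deleting requests from a stack walk creates no crossing and does not increase the cost.

\begin{example}\label{ex:walk}
On the real line, take $r_1=(0,9)$, $r_2=(1,3)$, $r_3=(4,8)$ and $r_4=(5,7)$. Then $\seq{s_1,s_2,t_2,s_3,s_4,t_4,t_3,t_1}$ is a stack walk of cost $9$. The children of $r_1$ are $r_2$ and $r_3$, and $r_4$ has depth $2$.
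\end{example}

As in~\cite{ZX26a}, we measure the distance between two requests by
\[
\delta(r,r')=d(s_r,s_{r'})+d(t_r,t_{r'}).
\]
For a tree $T$ whose vertices are requests, $\delta(T)$ is its total edge length. Suppose that $T$ shares exactly one request $r$ with a stack walk $W$, and let $r=r_1,\dots,r_k$ be a preorder of $T$. To \emph{inflate $W$ by $T$} is to replace $s_r$ by $s_{r_1},\dots,s_{r_k}$ and $t_r$ by $t_{r_k},\dots,t_{r_1}$.

\begin{lemma}\label{lem:inflate}
Inflating $W$ by $T$ gives a stack walk with the same first and last terminals as $W$, and with cost at most $\cost(W)+2\delta(T)$.
\end{lemma}
\begin{proof}
One pair of parentheses is replaced by $k$ nested pairs, of which it is the outermost. This gives the first assertion. The new walk is a shortcut of $W$ with two closed detours added, one through $s_{r_1},\dots,s_{r_k}$ and one through $t_{r_k},\dots,t_{r_1}$. Together the detours cost the $\delta$-length of the cycle $r_1,\dots,r_k,r_1$, which is at most $2\delta(T)$.
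\end{proof}

We use one approximation algorithm as a black box.

\begin{fact}[$k$-MST, Garg~\cite{Gar05}]\label{fact:kmst}
Given a connected undirected graph with nonnegative edge costs and at least $k$ vertices, one can find in deterministic polynomial time a tree with at least $k$ vertices whose cost is at most twice that of the cheapest such tree.
\end{fact}

\section{\SGR: An Algorithm Based on Stack Walks}\label{sec:algo}

We first explain the design of our algorithm, \emph{Stack Grouping and Routing} (\SGR). The analyses in~\cite{GHNR10,LFDG23}, and that of the first algorithm of~\cite{ZX26a}, begin by converting an optimal solution into \emph{batches}. In a batch, an empty vehicle collects at most $\lambda$ riders and then delivers them all. This conversion, due to~\cite{GHNR10}, already spends a factor $O(\log n)$. A batch cannot keep one rider on board while many others come and go. A stack walk can, so we use stack walks as our groups.

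\begin{definition}[Stack Cover]
A \textbf{stack cover} of $S\subseteq R$ is a family of stack walks whose request sets partition $S$.
\end{definition}

We will prove that every $S$ has a stack cover of cost $O(\sqrt{H\cdot\OPT\cdot\ell(S)})$. By~\eqref{eq:flow}, this is $O(\sqrt{\lambda H})\cdot\OPT$. There are two obstacles to finding such a cover.
\begin{enumerate}
\item A greedy algorithm needs a stack walk of low cost per request. The recursive form of stack walks suggests dynamic programming, but a small table cannot remember which requests have been used, and may count one request many times. We show that, at a constant loss, the requests can be taken in order of distance from a single point, apart from local clusters that Fact~\ref{fact:kmst} can handle. Different subproblems then use disjoint intervals of that order.
\item Greedy covering normally loses a logarithmic factor. If requests were weighted by $\ell_r$, the square root in the bound above would make the greedy costs decay geometrically. The ride lengths are unknown, so we run the greedy algorithm repeatedly and learn weights that serve equally well.
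\end{enumerate}

Once a cover is known, enforcing the capacity and connecting the walks to the depots is inexpensive. The division into a grouping step and a routing step follows~\cite{LFDG23}.

\begin{algorithm}[ht]
\caption{\textsc{Stack Grouping and Routing} (\SGR)}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Requests $R$, depots $V_K$, capacity $\lambda$
\ENSURE A feasible assignment
\STATE $\calW\gets\textsc{Stack Grouping}(R)$ \COMMENT{Section~\ref{sec:grouping}}
\RETURN $\textsc{Routing}(\calW,V_K,\lambda)$ \COMMENT{Section~\ref{sec:routing}}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
\SGR{} is deterministic and runs in time polynomial in the input size, with an exponent independent of $\lambda$. On every instance of the Multi-Vehicle DaRP it returns a feasible assignment of cost $O(\sqrt{\lambda\log\lambda})\cdot\OPT$. In this assignment every vehicle obeys the LIFO rule.
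\end{theorem}

\section{Part (I): Grouping}\label{sec:grouping}

Given positive weights $y$ on the requests, the \emph{weight} of a stack walk $W$ is $y(W)=y(R(W))$, and its \emph{ratio} is $\cost(W)/y(W)$. Algorithm~\ref{alg:group} calls a procedure $\textsc{CheapWalk}(S,y)$, described below, which returns a stack walk of approximately minimum ratio among those that use only requests of $S$. Each round builds a cover greedily. It then doubles the weights of the requests that were still uncovered at the worst step of that round.

\begin{algorithm}[ht]
\caption{\textsc{Stack Grouping}$(R)$}\label{alg:group}
\begin{algorithmic}[1]
\REQUIRE Requests $R$
\ENSURE A stack cover of $R$
\STATE $z_r\gets1$ for all $r\in R$
\FOR{$\lfloor3n\ln n\rfloor+1$ rounds}
  \STATE $y_r\gets\lceil n z_r/z(R)\rceil$ for all $r\in R$
  \STATE $S_1\gets R$; \ $j\gets1$
  \WHILE{$S_j\ne\emptyset$}
    \STATE $W_j\gets\textsc{CheapWalk}(S_j,y)$; \ $\rho_j\gets\cost(W_j)/y(W_j)$
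    \STATE $S_{j+1}\gets S_j\setminus R(W_j)$; \ $j\gets j+1$
  \ENDWHILE
  \STATE Record the cover $\{W_1,\dots,W_{j-1}\}$
  \STATE Choose $i<j$ maximizing $\rho_i\sqrt{y(S_i)}$, and double $z_r$ for all $r\in S_i$\label{line:double}
\ENDFOR
\RETURN the cheapest recorded cover
\end{algorithmic}
\end{algorithm}

The analysis has three steps and ends in Theorem~\ref{thm:group}.

\medskip\noindent\textbf{(I). Cheap covers exist.}
Fix $S\subseteq R$. For a vehicle of the optimal assignment and integers $i$ and $x\ge0$, the \emph{box} $(i,x)$ of this vehicle is the set of its requests $r\in S$ with
\[
2^i\le\ell_r<2^{i+1},\qquad x2^i\le a_r<(x+1)2^i .
\]
We consider only nonempty boxes. A box $X=(i,x)$ has \emph{level} $i$, \emph{width} $w_X=2^i$ and \emph{window} $[x2^i,(x+3)2^i)$. The window contains the positions of all its terminals. The pickup positions lie in an interval of length $w_X$, and the drop-off positions lie in an interval of length $2w_X$. The boxes of all vehicles partition $\{r\in S:\ell_r>0\}$, and
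\begin{equation}\label{eq:boxes}
\sum_X |X|\,w_X\le\ell(S).
\end{equation}

Within a box we use an Erd\H{o}s--Szekeres type argument, as~\cite{GHNR10,ZX26a} do within a batch. The additional saving comes from letting chains of many different levels share one pass along the optimal walk.

\begin{lemma}[Cover Cost]\label{lem:cover}
Every $S\subseteq R$ has a stack cover of cost at most $17\sqrt{H\cdot\OPT\cdot\ell(S)}$.
\end{lemma}
\begin{proof}
We first construct, for any integer $1\le q\le\lambda$, a cover of cost at most
\begin{equation}\label{eq:q}
3Hq\cdot\OPT+11\,\ell(S)/q .
\end{equation}
Each request with $\ell_r=0$ forms its own walk, of cost $0$. The requests of a box $X$ are partially ordered by enclosure in the optimal walk. Remove a longest chain from $X$, and repeat until $q$ chains have been removed or nothing is left.

\emph{The leftover requests.} A chain in what remains of $X$ is no longer than any of the $q$ removed chains, so it has at most $|X|/q$ elements. Grouping the remaining requests by their height in the partial order therefore splits them into at most $|X|/q$ antichains. The requests $r_1,\dots,r_k$ of an antichain, listed in order of pickup, are also dropped off in that order. Hence the stack walk $\seq{s_{r_1},\dots,s_{r_k},t_{r_k},\dots,t_{r_1}}$ costs at most $w_X+2w_X+2w_X$. By~\eqref{eq:boxes}, these walks cost at most $5\ell(S)/q$ over all boxes.

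\emph{The removed chains.} Consider one vehicle. Give the $j$-th chain removed from its box $(i,x)$ the color $(j,\ i\bmod H,\ x\bmod3)$, so that there are at most $3Hq$ colors. A chain inherits the level and window of its box. Distinct chains of the same color and level have disjoint windows. Call a chain \emph{spoiled} if its window contains the position of a terminal of a chain with the same color and a higher level.

Each spoiled chain becomes a stack walk by itself, in the order of the optimal walk. Its cost is at most the length of its window, and we charge this to a terminal that spoils it. A terminal of level $i$ spoils at most one chain at each of the levels $i-H,i-2H,\dots$, and no others. A request $r$ of level $i$ is thus charged at most
\[
2\sum_{h\ge1}3\cdot2^{i-hH}=\frac{6\cdot2^i}{2^H-1}\le\frac{6\ell_r}{q},
\]
since $2^H-1\ge\lambda\ge q$. Over all vehicles, the spoiled chains cost at most $6\ell(S)/q$.

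We claim that no two requests in unspoiled chains of one color cross in the optimal walk. If they lie in the same chain, one encloses the other. If they lie in different chains of the same level, their windows are disjoint. If they have different levels and cross, then a terminal of the higher request is visited between the two terminals of the lower one. Its position is then in the window of the lower chain, which would be spoiled. This proves the claim. Restricting the vehicle's walk to the unspoiled chains of one color therefore gives a stack walk, unless it is empty. Over all colors and vehicles, these walks cost at most $3Hq\cdot\OPT$. This establishes~\eqref{eq:q}.

If $\ell(S)\le H\cdot\OPT$, use one walk per request, at total cost at most $\ell(S)\le\sqrt{H\cdot\OPT\cdot\ell(S)}$. Otherwise let $\xi=\sqrt{\ell(S)/(H\cdot\OPT)}$, which lies in $(1,\sqrt\lambda]$ by~\eqref{eq:flow}. Then $q=\lceil\xi\rceil$ satisfies $\xi\le q\le\min\{2\xi,\lambda\}$, and~\eqref{eq:q} is at most $(6+11)\sqrt{H\cdot\OPT\cdot\ell(S)}$.
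\end{proof}

\medskip\noindent\textbf{(II). Finding a walk of small ratio.}
In this step, $S\ne\emptyset$ is fixed and the weights $y$ are positive integers with $y(S)\le2n$. All walks and trees use only requests of $S$. We first describe the structures over which we can optimize.

\begin{definition}[Plan]
Let $\prec$ be a linear order on $S$. A \textbf{plan} for $\prec$ consists of a stack walk $Q$ and, for each $r\in R(Q)$, a tree $T_r$ of requests that contains $r$. At least one of the following two conditions must hold.
\begin{itemize}
\item[(s)] Whenever $s_r$ precedes $s_{r'}$ in $Q$, all requests of $T_r$ precede all requests of $T_{r'}$ in $\prec$.
\item[(t)] Whenever $t_r$ precedes $t_{r'}$ in $Q$, all requests of $T_r$ precede all requests of $T_{r'}$ in $\prec$.
\end{itemize}
The \textbf{weight} of the plan is $\sum_r y(T_r)$, where $y(T_r)$ is the total weight of the vertices of $T_r$. Its \textbf{price} is $\cost(Q)+4\sum_r\delta(T_r)$.
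\end{definition}

\begin{lemma}\label{lem:dp}
Given $\prec$, one can compute in polynomial time a stack walk whose ratio is at most the price of any plan for $\prec$ divided by the weight of that plan.
\end{lemma}
\begin{proof}
For every interval $I$ of $\prec$, every $r\in I$ and every integer $1\le\kappa\le y(I)$, we compute a tree $T(I,r,\kappa)$ on a subset of $I$. It contains $r$, has weight at least $\kappa$, and has $\delta$-length at most twice the minimum under these conditions. To find it, replace each $r'\in I$ by $y_{r'}$ copies at mutual distance zero, add $y(I)$ extra copies of $r$, and apply Fact~\ref{fact:kmst} with $k=y(I)+\kappa$. A tree with this many vertices includes a copy of $r$ and at least $\kappa$ of the original copies. Identifying the copies of each request and taking a spanning tree gives an admissible tree of no greater length. Conversely, an admissible tree extends at no cost to one with at least $k$ copies.

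We now fill a table indexed by $(I,\kappa,u,v)$, where $u$ and $v$ are terminals, in order of increasing $|I|$. The entry stores the cheapest \emph{candidate for $(I,\kappa)$} that starts at $u$ and ends at $v$, if there is one. Let $(I_1,I_2)$ range over the partitions of $I$ into two nonempty intervals, taken in either order. Let $\kappa_1+\kappa_2=\kappa$ range over integers with $1\le\kappa_i\le y(I_i)$, and let $W_i$ range over the walks stored for $(I_i,\kappa_i)$ with any ends. The candidates are:
\begin{enumerate}[(a)]
\item $\seq{s_r,t_r}$ inflated by $T(I,r,\kappa)$, for $r\in I$;
\item the concatenation $\seq{W_1,W_2}$;
\item $\seq{s_r,W_2,t_r}$ inflated by $T(I_1,r,\kappa_1)$, for $r\in I_1$.
\end{enumerate}
Since $I_1\cap I_2=\emptyset$, induction shows that every candidate is a stack walk on a subset of $I$ with weight at least $\kappa$. In particular, no request occurs twice. There are $O(n^5)$ entries, each with polynomially many candidates. We return a stored walk of minimum ratio.

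Take a plan with walk $Q$ and weight $\kappa$, and an interval $I$ containing all its trees. Let $u$ and $v$ be the ends of $Q$. We show by induction on $|R(Q)|$ that entry $(I,\kappa,u,v)$ stores a walk whose cost is at most the price of the plan. This implies the lemma.

If $Q=\seq{s_r,t_r}$, candidate (a) costs at most $d_r+4\delta(T_r)$ by Lemma~\ref{lem:inflate}. If $Q$ is a concatenation of stack walks $Q_1$ and $Q_2$, then under either (s) or (t) the trees of $Q_1$ precede those of $Q_2$. Split $I$ between them, apply induction to both parts, and use (b). The step that joins the two stored walks is the same as in $Q$. In the remaining case, $Q=\seq{s_r,Q',t_r}$ for a stack walk $Q'$. The tree $T_r$ precedes all other trees under (s), and follows them all under (t). So $I$ splits into an interval $I_1$ containing $T_r$ and an interval $I_2$ containing the others. Apply induction to $Q'$ and use (c) with $\kappa_1=y(T_r)$. The step leaving $s_r$ and the step entering $t_r$ are the same as in $Q$, and the inflation then adds at most $4\delta(T_r)$.
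\end{proof}

For each $r_0\in S$, the procedure $\textsc{CheapWalk}(S,y)$ considers two orders. The first sorts the requests $r$ by $d(s_{r_0},s_r)$ and the second by $d(s_{r_0},t_r)$, with ties broken arbitrarily. The procedure applies Lemma~\ref{lem:dp} to each of these $2|S|$ orders and returns the walk of smallest ratio.

To show that one of the orders has a good plan, we pass to walks that are nearly shortest paths. A \emph{nest} is a stack walk $W$ with $W=W[r_0]$ for some request $r_0$. A nest is \emph{straight} if
\begin{equation}\label{eq:straight}
\cost(W[r])\le\tfrac43\,d_r\qquad\text{for every } r\in R(W).
\end{equation}
If $W$ is a straight nest, then so is each $W[r]$. The next lemma is a stopping-time argument in the spirit of Jones~\cite{Jon90}.

\begin{lemma}[Straightening]\label{lem:straight}
For every stack walk $W$, the set $R(W)$ has a stack cover by straight nests of total cost at most $4\cost(W)$.
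\end{lemma}
\begin{proof}
While the current walk $W$ has a request violating~\eqref{eq:straight}, choose such a request $r$ of maximum depth. It is not a leaf, because $\cost(W[r])>d_r$. The segments $W[r']$ of its children $r'$ are straight nests of total cost at most $\cost(W[r])$. Put them into the cover and delete them from $W$, keeping $r$. The cost of $W$ falls by $\cost(W[r])-d_r>\cost(W[r])/4$. Thus the cost added to the cover is at most four times the decrease in $\cost(W)$. When no violation is left, $W$ is a concatenation of straight nests. We add these too, at a cost no greater than that of the remaining walk.
\end{proof}

Let $W=\seq{v_1,\dots,v_k}$ be a straight nest with outermost request $r_0$, and put $f(v)=d(s_{r_0},v)$. Cut $W$ between $v_i$ and $v_{i+1}$ whenever
\[
\max_{j\le i}f(v_j)<\min_{j>i}f(v_j).
\]
Call the resulting segments $B_1,B_2,\dots$ the \emph{blocks} of $W$. For $i<j$, every value of $f$ on $B_i$ is strictly smaller than every value on $B_j$. The following estimate adapts the decomposition of a path into monotone and wiggly parts that Blum et al.~\cite{BCK07} introduced for orienteering.

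\begin{lemma}\label{lem:blocks}
The blocks of a straight nest $W$ satisfy $\sum_i\cost(B_i)\le\cost(W)/2$.
\end{lemma}
\begin{proof}
Define the \emph{excess} of a step from $u$ to $v$ as $d(u,v)-(f(v)-f(u))$. Since $|f(v)-f(u)|\le d(u,v)$, the excess is nonnegative, and a step on which $f$ decreases by $x$ has excess at least $2x$. The total excess of $W$ is $\cost(W)-d_{r_0}\le d_{r_0}/3$.

Let $B$ be a block with first terminal $u$, last terminal $v$ and total excess $e$. Then $\cost(B)=f(v)-f(u)+e$. Consider a number $\tau$ with $f(u)<\tau<f(v)$ that is not a value of $f$ on $W$. Some step of $B$ must go from above $\tau$ to below $\tau$. Otherwise the terminals of $B$ below $\tau$ would form a nonempty proper prefix of $B$. All earlier blocks lie below $\tau$ and all later blocks lie above it, so $W$ would have been cut after this prefix.

It follows that the decreases of $f$ along $B$ add up to at least $f(v)-f(u)$. Hence $f(v)-f(u)\le e/2$ and $\cost(B)\le3e/2$. Summing over the blocks gives at most $d_{r_0}/2\le\cost(W)/2$.
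\end{proof}

\begin{lemma}[Minimum Ratio]\label{lem:ratio}
Let $\rho^*$ be the minimum ratio of a stack walk on a subset of $S$. Then $\textsc{CheapWalk}(S,y)$ runs in polynomial time and returns a stack walk of ratio at most $80\rho^*$.
\end{lemma}
\begin{proof}
The running time follows from Lemma~\ref{lem:dp}. If $d_r=0$ for some $r\in S$, this request alone is a plan of price $0$ and we are done. So assume that all $d_r$, and hence all ratios, are positive. Let $W$ have the minimum ratio $\rho$ among straight nests. Lemma~\ref{lem:straight} and averaging give $\rho\le4\rho^*$. Let $r_0$, $f$ and $B_1,B_2,\dots$ be as above.

Call $r\in R(W)$ \emph{internal} if both its terminals lie in one block. In that case all of $W[r]$ lies in this block. The maximal segments $W[r]$ with $r$ internal are disjoint straight nests, and they contain exactly the internal requests. Each has ratio at least $\rho$, and by Lemma~\ref{lem:blocks} their total cost is at most $\cost(W)/2$. Their total weight is therefore at most $\cost(W)/(2\rho)=y(W)/2$. Deleting them leaves a stack walk $W'$ with
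\[
y(W')\ge y(W)/2,\qquad\cost(W')\le\cost(W).
\]

For $i<j$, let the \emph{cell} $C_{ij}$ be the set of requests with pickup in $B_i$ and drop-off in $B_j$. We consider only nonempty cells, and these partition $R(W')$. In a cell, all pickups precede all drop-offs, so its requests form a chain under enclosure.

We claim that the pickups of a cell are consecutive in $W'$. Let $r,r'\in C_{ij}$ with $r$ enclosing $r'$, and suppose that a terminal of $r''\in R(W')$ lies strictly between $s_r$ and $s_{r'}$. Then $r$ encloses $r''$, so $s_{r''}$ lies between $s_r$ and $s_{r'}$ and belongs to $B_i$. Since $r''$ is not internal, $t_{r''}$ comes after $s_{r'}$. Since $r''$ does not cross $r'$, it also comes after $t_{r'}$. Thus $t_{r''}$ lies between $t_{r'}$ and $t_r$, and $r''\in C_{ij}$. As the terminal in question lies in $B_i$, it is a pickup of the cell. This proves the claim. By symmetry, the drop-offs of a cell are also consecutive.

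Join the requests of each cell $C$ into a path $T_C$ in order of enclosure. By the claim, the $\delta$-length of an edge of $T_C$ is the cost of two steps of $W'$, and no step is used twice. Therefore
\begin{equation}\label{eq:trees}
\sum_C\delta(T_C)\le\cost(W).
\end{equation}

Call $C_{ij}$ an \emph{$s$-cell} if there is no cell $C_{ij'}$ with $j'>j$, and a \emph{$t$-cell} if there is no cell $C_{i'j}$ with $i'<i$. Every cell has at least one of these two types. Otherwise $i'<i<j<j'$, and a request of $C_{i'j}$ would cross a request of $C_{ij'}$. Choose a type whose cells have total weight at least $y(W')/2\ge y(W)/4$. Let $Q$ be the restriction of $W$ to the outermost requests of these cells, and give each such request the path of its cell as its tree.

Distinct $s$-cells have their pickups in distinct blocks. So if we chose the $s$-cells, condition (s) holds for the order by $f(s_r)$. Likewise, if we chose the $t$-cells, condition (t) holds for the order by $f(t_r)$. The procedure tries both orders. By~\eqref{eq:trees}, the price of this plan is at most $5\cost(W)$. Lemma~\ref{lem:dp} now gives a walk of ratio at most $20\rho\le80\rho^*$.
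\end{proof}

\medskip\noindent\textbf{(III). Learning the weights.}
The doubling rule in Algorithm~\ref{alg:group} is a form of the iterative reweighting used by Clarkson~\cite{Cla95} and by Br\"onnimann and Goodrich~\cite{BG95}. We show that each round either records a cheap cover or moves the weights toward the unknown ride lengths.

\begin{theorem}\label{thm:group}
\textsc{Stack Grouping} runs in polynomial time and returns a stack cover of $R$ of cost $O(\sqrt{\lambda H})\cdot\OPT$.
\end{theorem}
\begin{proof}
In each round the $y_r$ are positive integers with $y(R)\le2n$, so Lemma~\ref{lem:ratio} applies. There are $O(n\log n)$ rounds with at most $n$ calls to \textsc{CheapWalk} each, and the numbers $z_r$ have $O(n\log n)$ bits. The running time is therefore polynomial.

By~\eqref{eq:flow}, there is a probability vector $p$ on $R$ with $\ell_r\le\lambda\cdot\OPT\cdot p_r$ for all $r$. Put $\Lambda=17\sqrt{\lambda H}\cdot\OPT$. By Lemma~\ref{lem:cover}, each $S_j$ has a stack cover of cost at most $\Lambda\sqrt{p(S_j)}$. Some walk of this cover has ratio at most $\Lambda\sqrt{p(S_j)}/y(S_j)$, so Lemma~\ref{lem:ratio} yields
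\begin{equation}\label{eq:step}
\rho_j\sqrt{y(S_j)}\le80\Lambda\sqrt{p(S_j)/y(S_j)} .
\end{equation}

Fix a round. Write $Y_j=y(S_j)$, let $M=\max_j\rho_j\sqrt{Y_j}$, and let $S$ be the set doubled in line~\ref{line:double}. The recorded cover has cost
\[
\sum_j\rho_j(Y_j-Y_{j+1})
\le M\sum_j\frac{Y_j-Y_{j+1}}{\sqrt{Y_j}}
\le2M\sum_j\bigl(\sqrt{Y_j}-\sqrt{Y_{j+1}}\bigr)
\le2M\sqrt{2n}.
\]
Call the round \emph{good} if $p(S)\le2y(S)/n$. In a good round, \eqref{eq:step} gives $M\le80\Lambda\sqrt{2/n}$, so the recorded cover costs at most $320\Lambda$.

It remains to show that some round is good. The potential
\[
\Phi=\sum_{r\in R}p_r\ln\frac{z(R)}{z_r}
\]
starts at $\ln n$ and is never negative. The definition of $y$ gives $z(S)/z(R)\le y(S)/n$, and $y(S)\ge1$. In a round that is not good, the change in $\Phi$ is therefore
\[
\ln\Bigl(1+\frac{z(S)}{z(R)}\Bigr)-p(S)\ln2\le(1-2\ln2)\,\frac{y(S)}n<-\frac1{3n}.
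\]
This cannot happen in each of $\lfloor3n\ln n\rfloor+1$ rounds.
\end{proof}

\section{Part (II): Routing}\label{sec:routing}

The procedure \textsc{Routing} turns a stack cover $\calW$ of $R$ into a feasible assignment in two steps. The first applies the shifting idea of tour partitioning~\cite{HR85} to the depths of the requests. The second is the rooted spanning forest construction of~\cite{LFDG23}.

\medskip\noindent\textbf{(I). Enforcing the capacity.}
Compute the depth of every request in its walk. Choose $\theta\in\{0,\dots,\lambda-1\}$ to minimize the sum of $d_r$ over the requests whose depth is congruent to $\theta$ modulo $\lambda$, and mark these requests. Process the marked requests in order of decreasing depth. For each marked $r$, remove the current segment from $s_r$ to $t_r$ from its walk and make it a separate walk. Call the nonempty walks present at the end \emph{pieces}. They form a stack cover of $R$.

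\begin{example}
For the walk of Example~\ref{ex:walk}, with $\lambda=2$, the even depths contribute $9+2$ and the odd depths contribute $2+4$. So $r_2$ and $r_3$ are marked. The pieces are $\seq{s_2,t_2}$, $\seq{s_3,s_4,t_4,t_3}$ and $\seq{s_1,t_1}$.
\end{example}

\noindent\textbf{(II). Connecting the pieces to the depots.}
Let $U$ be the set of first terminals of the pieces. Compute a cheapest forest on $U\cup V_K$ in which each tree contains exactly one depot. This is a minimum spanning tree computation with the depots merged into one vertex. Each vehicle traverses its tree depth-first. On first reaching a terminal of $U$, it executes the piece that starts there and returns empty to that terminal. Finally, visits at which nobody boards or leaves are skipped.

\begin{lemma}\label{lem:routing}
\textsc{Routing} runs in time $O(n^2+nm)$ and returns a feasible LIFO assignment of cost at most $2\cost(\calW)+4\OPT$.
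\end{lemma}
\begin{proof}
The original depths of the requests in a piece lie in a range of at most $\lambda$ consecutive integers. Of any two requests that are on board together, one encloses the other, so their depths differ. Hence each piece respects the capacity. A vehicle executes its pieces one after another, so the assignment is feasible and LIFO.

Removing the segment of a marked request $r$ amounts to replacing it by $\seq{s_r,t_r}$ and then deleting $r$. The total cost of all walks, including the new one, thus grows by at most $d_r$. By the choice of $\theta$ and~\eqref{eq:flow}, the pieces cost at most
\[
\cost(\calW)+\frac1\lambda\sum_{r\in R}d_r\le\cost(\calW)+\OPT .
\]
Returning to the start of each piece at most doubles this. Restricting the optimal walks to $U\cup V_K$ gives an admissible forest, so our forest costs at most $\OPT$. Each of its edges is traversed at most twice, and the cost bound follows.

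Finding the nearest depot for each terminal of $U$ takes time $O(nm)$. All other steps, including Prim's algorithm, take time $O(n^2+m)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Both parts of \SGR{} are deterministic. The first does not use $\lambda$ at all, and by Theorem~\ref{thm:group} it computes in polynomial time a stack cover $\calW$ of cost $O(\sqrt{\lambda H})\cdot\OPT$. By Lemma~\ref{lem:routing}, the second takes time $O(n^2+nm)$ and returns a feasible LIFO assignment of cost at most
\[
2\cost(\calW)+4\OPT=O(\sqrt{\lambda H})\cdot\OPT=O(\sqrt{\lambda\log\lambda})\cdot\OPT.\qedhere
\]
\end{proof}

\section{A Tight Instance}\label{sec:tight}

Removing the depots from a LIFO assignment leaves a stack cover of no greater cost. The following theorem therefore shows that no algorithm producing LIFO assignments can improve on Theorem~\ref{thm:main} by more than a constant factor, whatever its running time.

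\begin{theorem}\label{thm:tight}
For every $\lambda\ge2$, there is an instance with one vehicle on the real line in which $\OPT>0$ and every stack cover of $R$ costs $\Omega(\sqrt{\lambda\log\lambda})\cdot\OPT$.
\end{theorem}
\begin{proof}
Let $g\ge0$ be the largest integer with $2(g+1)4^g\le\lambda$, and put $k=2^g$. Then $\lambda=\Theta((g+1)k^2)$ and $\log\lambda=\Theta(g+1)$. For each $i\in\{0,\dots,g\}$, create a request of \emph{class} $i$ from $a$ to $a+c$ for all multiples $a,c$ of $2^i$ with
\[
0\le a<k^2,\qquad k2^i\le c<2k2^i .
\]
Give it weight $y_r=2^i$. Class $i$ has $k^3/2^i$ requests, so $y(R)=(g+1)k^3$.

Place the depot at $0$. Any point of the line lies in $[a,a+c]$ for at most $2k^2$ requests of each class, since there are $k$ choices of $c$ and at most $2k$ choices of $a$. A single sweep from left to right is thus feasible, and $0<\OPT\le3k^2$.

Let $r$ have class $i$, and let $r'\ne r$ have class $j$. We claim that $\delta(r,r')\ge y_r/2$. If $j\ge i$, the two requests are distinct pairs of multiples of $2^i$, so $\delta(r,r')\ge2^i$. If $j<i$, then $\delta(r,r')\ge d_r-d_{r'}\ge k2^i-(2k-1)2^{i-1}=2^{i-1}$.

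Now take any stack walk $W$. If $r$ has exactly one child $r'$, then $W$ steps from $s_r$ to $s_{r'}$ and from $t_{r'}$ to $t_r$. These two steps cost $\delta(r,r')\ge y_r/2$. If $r$ is a leaf, then $W$ steps from $s_r$ to $t_r$, at cost at least $k$. There are fewer requests with two or more children than there are leaves, and all weights are at most $k$. So these requests and the leaves together weigh at most twice the cost of the leaf steps. All the steps just mentioned are distinct, and hence $y(W)\le2\cost(W)$.

Every stack cover therefore costs at least $(g+1)k^3/2\ge\frac16(g+1)k\cdot\OPT$, and $(g+1)k=\Theta(\sqrt{\lambda\log\lambda})$.
\end{proof}

\section{Scalability with Large Instances}\label{sec:fast}

The running time of \SGR{} is a polynomial of high degree. For large inputs, its grouping step can be replaced by one spanning tree computation.

Form the complete graph on $R$ with edge lengths $\delta$. Add a vertex $o$, joined to each request $r$ by an edge of length $d_r$, and compute a minimum spanning tree rooted at $o$. For each child $r$ of $o$, inflate $\seq{s_r,t_r}$ by the subtree rooted at $r$. Pass the resulting stack cover to \textsc{Routing}. We call this algorithm \SGR-\textsf{fast}. It is a close relative of the first algorithm of Zhao and Xiao~\cite{ZX26a}, which partitions tours in the metric $\delta$. The better bound comes from an analysis by boxes instead of batches.

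\begin{theorem}\label{thm:fast}
\SGR-\textsf{fast} runs in time $O(n^2+nm)$ and has approximation ratio $O(\sqrt{\lambda\log n})$.
\end{theorem}
\begin{proof}
The running time follows from Prim's algorithm and Lemma~\ref{lem:routing}. By Lemma~\ref{lem:inflate}, the cover costs at most twice the length of the spanning tree. By Lemma~\ref{lem:routing}, it is then enough to exhibit a spanning tree of length $O(\sqrt{\lambda\log n})\cdot\OPT$.

Use the boxes of Section~\ref{sec:grouping} with $S=R$. A box $X$ of a vehicle whose optimal walk costs $L$ is \emph{wide} if $w_X\ge L/n$. Each request of this vehicle outside the wide boxes has $d_r\le2L/n$. Joining all such requests directly to $o$ costs at most $2\OPT$ over all vehicles.

Since $w_X\le L$, the wide boxes of the vehicle occupy at most $1+\log_2n$ levels. A nonempty box $(i,x)$ has $(x+1)2^i\le L$, so the widths on one level add up to at most $L$. Summing over the vehicles gives
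\begin{equation}\label{eq:widths}
\sum_{X\text{ wide}}w_X\le(1+\log_2n)\,\OPT .
\end{equation}

Divide the range of pickup positions of a wide box $X$ into $q=\lceil\sqrt{|X|}\rceil$ intervals of length $w_X/q$. Join the requests of each interval into a path in order of drop-off, and join one of them to $o$. We have $\delta(r,r')\le|a_r-a_{r'}|+|b_r-b_{r'}|$. Each path edge contributes at most $w_X/q$ through its pickups. Each path contributes at most $2w_X$ through its drop-offs, and its edge to $o$ costs at most $2w_X$. The total for $X$ is at most $|X|w_X/q+4qw_X\le9w_X\sqrt{|X|}$. Finally, the Cauchy--Schwarz inequality with~\eqref{eq:flow}, \eqref{eq:boxes} and~\eqref{eq:widths} gives
\[
\sum_{X\text{ wide}}w_X\sqrt{|X|}
\le\Bigl(\sum_{X\text{ wide}}w_X\Bigr)^{1/2}\Bigl(\sum_X|X|\,w_X\Bigr)^{1/2}
\le\sqrt{\lambda(1+\log_2n)}\cdot\OPT.\qedhere
\]
\end{proof}

Taking the better of \SGR-\textsf{fast} and the $O(\sqrt{n/\lambda})$-approximation of~\cite{ZX26a} gives a ratio no larger than the geometric mean of the two, which is $O(n^{1/4}\log^{1/4}n)$. The corresponding bound in~\cite{ZX26a} is $O(n^{1/4}\log^{1/2}n)$.

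\section{Discussion}

Replacing batches by stack walks lowers the approximation ratio of the Multi-Vehicle DaRP from $O(\sqrt\lambda\log n)$ to $O(\sqrt{\lambda\log\lambda})$. The results here are theoretical: we have not optimized the constants or tested the algorithms on data.

Two questions remain. The first is whether the ratio $O(\sqrt\lambda)$ can be reached in polynomial time. By Theorem~\ref{thm:tight}, this would require routes that violate the LIFO rule. Going below $\sqrt\lambda$ may be harder still. For the related Steiner $k$-Forest problem, the Strongish Planted Clique Hypothesis excludes the ratio $o(\sqrt k)$~\cite{MRS21}, although we know of no such bound for DaRP. The second question is whether the guarantee of \SGR{} can be obtained at a speed close to that of \SGR-\textsf{fast}.

\end{document}
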